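# Extensions between simple biset functors

Claude

*Autonomous unpublished manuscript*

**Abstract:** Let $\mathbb F$ be an algebraically closed field of characteristic 0. We determine the groups $\mathrm{Ext}^n(S_{H,V},S_{H',V'})$ between simple biset functors over $\mathbb F$, for all finite groups $H,H'$, all simple modules $V,V'$, and all $n$. They are products of finite dimensional factors, built from Ext groups of mixed complexes attached to the minimal normal subgroups of $H$ and $H'$. In the last section we give a purely group theoretic form of the answer for the composition factors of the Burnside functor, and we show that the category of biset functors has a single block.

## 1. Introduction

Throughout, $\mathbb F$ is an algebraically closed field of characteristic 0, and groups are finite unless they are said to be free. A *biset functor* attaches an $\mathbb F$-vector space to each group and a linear map to each finite biset, compatibly with disjoint union and composition of bisets ([3], [4]). These functors form an abelian category $\mathcal F$. Its simple objects are the functors $S_{H,V}$, where $H$ is a group and $V$ is a simple $\mathbb F\mathrm{Out}(H)$-module.

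To understand $\mathcal F$, one needs to know the simple functors and the way they are glued together. Their dimensions are ranks of bilinear forms [7], which Bouc [6] computed when $H$ is a $p$-group and $V$ is trivial. The same paper constructs a non split extension of $S_{\mathbf 1,\mathbb F}$ by $S_{(C_p)^2,\mathbb F}$, and remarks that the corresponding $\mathrm{Ext}^1$ is one dimensional.

The present paper deals with the gluing problem in general. Barker [1] and Webb [17] determined when categories of biset functors are semisimple. Webb also found a highest weight structure, and obtained information on $\mathrm{Ext}^1$ between simple functors. Rognerud [16] applied this structure to double Burnside algebras. To our knowledge no general formula was available, even for $\mathrm{Ext}^1$.

Our formula uses Bouc's numbers $m_{G,N}$, recalled in 2.1, and the following terms.

A *type* over a group $G$ is an isomorphism class of non-trivial groups $A$ with a homomorphism $G\to\mathrm{Out}(A)$, such that $\mathbf 1$ and $A$ are the only $G$-stable normal subgroups of $A$. If $A$ is abelian, it is a simple $G$-module, and we set $G[A]=A\rtimes G$. Otherwise we set $G[A]=\mathrm{Aut}(A)\times_{\mathrm{Out}(A)}G$. Let $G[A^n]$ be the $n$-th fibre power of $G[A]$ over $G$. The type $A$ is *singular* if $m_{G[A^n],A^n}=0$ for some $n$. For abelian $A$, this means that $|H^1(G,A)|\le|H^0(G,A)|$. Types pull back injectively along surjective homomorphisms.

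Set $\bar H=H/\mathrm{Soc}(H)$, and let $\Lambda_H$ be the set of types over $\bar H$ of the minimal normal subgroups of $H$. Given $\alpha:G\twoheadrightarrow\bar H$, let $N\le\mathrm{Ker}\,\alpha$ be the smallest normal subgroup of $G$ such that $\mathrm{Ker}\,\alpha/N$ is a product of minimal normal subgroups of $G/N$ with types in $\Lambda_H$. We call $\alpha$ *admissible* if $m_{G,N}\neq0$.

A *link* between $H$ and $H'$ is a quadruple $\xi=(G,\alpha,\alpha',\nu)$ such that:

- $\alpha:G\twoheadrightarrow\bar H$ and $\alpha':G\twoheadrightarrow\bar H'$ are admissible;
- $\nu$ is a finite multiset of singular types over $G$, none of which lies in the set $\Lambda_\xi$ of pullbacks of members of $\Lambda_H$ and $\Lambda_{H'}$;
- the map $G\to\bar H\times\bar H'\times\prod_{A\in\nu}\mathrm{Out}(A)$ is injective.

An isomorphism of links consists of an isomorphism between the groups $G$ and of automorphisms of $H$ and $H'$, compatible with these data.

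For each type $A$ over $G$, we define in Section 2 a linear category $\mathcal L(G,A)$, whose objects are extensions of $G$ by powers of $A$. The maps $\alpha$ and $\alpha'$ yield modules $M_A$ and $M'_A$ over this category (Notation 4.1).

> **Theorem:** Let $S_{H,V}$ and $S_{H',V'}$ be simple biset functors over $\mathbb F$.
>
> 1. For every $n\ge0$,
> $$\mathrm{Ext}^n_{\mathcal F}(S_{H,V},S_{H',V'})\cong\prod_\xi\Big(\mathrm{Hom}_{\mathbb F}(V,V')\otimes\Big[\bigotimes_{A\in\Lambda_\xi}\mathrm{Ext}^*_{\mathcal L(G,A)}(M_A,M'_A)\Big]^{n-2|\nu|}\Big)^{\mathrm{Aut}(\xi)},$$
> where $\xi$ runs through the isomorphism classes of links, and $[\ ]^i$ is the component of degree $i$ of the graded tensor product. Each factor is finite dimensional.
> 2. If $A$ is not singular over $G$, all $\mathcal L(G,A)$-modules are semisimple. If $A$ is singular, the non-projective simple modules $L_{\rho,k}$ are indexed by the irreducible representations $\rho$ of a finite group $W(G,A)$ and the integers $k\ge0$. Both $M_A$ and $M'_A$ are finite direct sums of modules $L_{\rho,k}$ and of indecomposable modules which are projective and injective. Moreover
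> $$\mathrm{Ext}^i(L_{\rho,k},L_{\rho',l})\cong\begin{cases}\mathbb F&\text{if }\rho=\rho'\text{ and }i-|k-l|\in\{0,2,4,\dots\},\\0&\text{otherwise.}\end{cases}$$

The group $W(G,A)$ and the modules $L_{\rho,k}$ are described in Proposition 3.4. In the last section we specialize to the composition factors of the Burnside functor, where no representation theory remains in the answer (Theorem 6.1). We also show that every simple biset functor has infinite projective dimension, and that $\mathcal F$ is indecomposable.

The proof uses several earlier ideas. The model of $\mathcal F$ in Section 2 is a form of the decomposition in [4], Section 6.5, and of the ghost algebra of Boltje and Danz [2]. It is an instance of the categories of Knop [13], written in the language of measures of Harman and Snowden [12]. Sorting chief factors by type goes back to Gaschütz [10]. The blocks found in Section 3 were known for partition algebras and for Deligne's category, by Martin [14] and Comes and Ostrik [9]. We obtain them by adapting Brauer's arguments on blocks of defect one [8], as Geck did for Hecke algebras [11]. The shape of the formula was suggested by Nakaoka's theorem on wreath products [15].

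## 2. Preliminary results

**2.1.** A *cover* of $G$ is a group $K$ with a surjection $K\to G$. Morphisms of covers are surjective homomorphisms over $G$, and quotients of covers are taken over $G$. We write $\mathrm{Epi}_G$ and $\mathrm{Aut}_G$ accordingly. A surjection is *minimal* if its kernel is a minimal normal subgroup.

Given surjections $K\to Q\leftarrow K'$, let $K\diamond_QK'$ be the set of subgroups of $K\times_QK'$ which map onto both $K$ and $K'$. By Goursat's lemma, these are the groups $K\times_XK'$, one for each isomorphism class of diagrams $K\to X\leftarrow K'$ of covers of $Q$.

For a surjection $s:K\to Q$ with kernel $N$, set
$$\omega(s)=|N|\,m_{K,N}=\sum_{XN=K}\mu(X,K)\,|X\cap N|,$$
where $\mu$ is the Möbius function of the poset of subgroups of $K$. Then
$$\omega(st)=\omega(s)\omega(t),\qquad\omega(K\to Q)=\sum_{R\in K\diamond_QK'}\omega(R\to K').\tag{1}$$
Indeed, $\omega_d(s)=\sum_{XN=K}\mu(X,K)|X\cap N|^d$ counts the surjective lifts to $K$ of a given surjection from the free group of rank $d$ to $Q$. So (1) holds for $\omega_d$ when $d$ is large. It then holds for $d=1$, by linear independence of the functions $d\mapsto n^d$.

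If $K\to Q$ is minimal, the second identity reads
$$\omega(K\times_QK'\to K')=\omega(K\to Q)-|\mathrm{Epi}_Q(K',K)|.\tag{2}$$
If moreover the kernel $A$ is abelian, then $\omega(K\to Q)$ is $|A|$ minus the number of complements of $A$ in $K$. Hence, for a type $A$ over $G$,
$$\omega\big(G[A^{n+1}]\to G[A^n]\big)=\begin{cases}|A|-|Z^1(G,A)|\,|\mathrm{End}_G(A)|^n&\text{if $A$ is abelian,}\\\omega(G[A]\to G)-n\,|\mathrm{Aut}_G(G[A])|&\text{otherwise.}\end{cases}$$
This decides which types are singular. A cover $K$ of $G$ is called *null* if $\omega(K\to G)=0$.

**2.2. Lemma:** *Let $\mathcal O=\mathbb F[[h]]$. Write a surjection $s$ as a composite of minimal surjections $s_i$, and set $\tilde\omega(s)=\prod_i(\omega(s_i)+h)\in\mathcal O$. Then $\tilde\omega$ is well defined, and satisfies (1).*

**Proof:** As in the proof of the Jordan–Hölder theorem, it suffices to compare the two factorizations of $K_1\times_QK_2\to Q$, for minimal covers $K_1,K_2$ of $Q$. Set $w_i=\omega(K_i\to Q)$, and let $c$ be the number of isomorphisms $K_1\to K_2$ over $Q$. By (2), the two products are $(w_1+h)(w_2-c+h)$ and $(w_2+h)(w_1-c+h)$. They agree, since $c=0$ or $w_1=w_2$.

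The first identity of (1) is now clear. The second holds by (2) when $K\to Q$ is minimal, and it is preserved under composition of such maps. ∎

**2.3.** Let $\mathcal D_G$ be the following $\mathbb F$-linear category. Its objects are the covers of $G$. The morphisms from $K$ to $K'$ are spanned by the isomorphism classes $[X]$ of diagrams of covers $K\leftarrow X\to K'$, subject to the relations $[X]=\omega(X\to R)[R]$, where $R$ is the image of $X$ in $K\times K'$. Thus the $[R]$, for $R\in K\diamond_GK'$, form a basis.

The composite of $K\leftarrow X\to K'$ and $K'\leftarrow X'\to K''$ is the sum of the classes of the members of $X\diamond_{K'}X'$. This respects the relations by (1). It is associative, because both triple composites are sums over the subdirect subgroups of a triple fibre product.

A morphism of covers $s:K\to Q$ gives morphisms $s_*:K\to Q$ and $s^*:Q\to K$. The category $\mathcal D_G$ is presented by these morphisms, their functoriality in $s$, and the relations
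$$s_*s^*=\omega(s),\qquad t^*s_*=\sum_{R\in K\diamond_QK'}[R]\quad\text{for }t:K'\to Q.\tag{3}$$
Here $[R]=p'_*p^*$, where $p$ and $p'$ are the two projections. Exchanging $s_*$ and $s^*$ is an anti-involution, so statements about left modules also apply to right modules.

By (3) and triangularity, the elements $t^*s_*$, for the isomorphism classes of diagrams $K\to Q\leftarrow K'$, form a second basis. We call it the *cospan basis*, and $Q$ the *apex*. Expanding a product in this basis shows that a morphism which factors through $X$ involves only apexes which are quotients of $X$.

**2.4. Proposition:** *The category $\mathcal F$ is equivalent to the category of $\mathcal D_{\mathbf 1}$-modules on which inner automorphisms act trivially. This is a direct factor of the category of all $\mathcal D_{\mathbf 1}$-modules.*

**Proof:** Let $e_K=\frac1{|K|}\sum_{X\le K}|X|\mu(X,K)\,\mathrm{Ind}_X^K\mathrm{Res}_X^K$. This is the idempotent $\tilde e_K^K$ of [4], Section 2.5, and $e_K\mathrm{Ind}_X^K=0=\mathrm{Res}_X^Ke_K$ for $X<K$. Möbius inversion gives
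$$\mathrm{Id}_X=\sum_{R\le X}\frac{|R|}{|X|}\,\mathrm{Ind}_R^X\,e_R\,\mathrm{Res}_R^X.\tag{4}$$
So biset functors are the same as modules over the category of the objects $(K,e_K)$, taken in the idempotent completion of the biset category.

For $s:K\to Q$, send $s^*$ to $e_K\mathrm{Inf}_s$, and $s_*$ to $|\mathrm{Ker}\,s|\,\mathrm{Def}_s\,e_K$. Since $1-e_Q$ is a combination of inductions from proper subgroups, we have $e_K\mathrm{Inf}_s=e_K\mathrm{Inf}_se_Q$, and similarly for deflation. The first relation in (3) follows by expanding $e_K$. For the second, write $\mathrm{Inf}_t\mathrm{Def}_s=\mathrm{Def}^X_{K'}\mathrm{Inf}^X_K$ with $X=K\times_QK'$, and insert (4). Only the subdirect subgroups $R$ survive multiplication by $e_{K'}$ and $e_K$. So we have defined a functor.

It maps the cospan basis to non-zero multiples of the elements $e_{K'}[(K'\times K)/R]e_K$, for subdirect $R$. Taken up to conjugacy of $R$, these form a basis of the target. Indeed, the other transitive bisets are killed by $e_{K'}(-)e_K$, and this operator is the identity modulo their span. Finally, the averages of the inner automorphisms form a central idempotent of $\mathcal D_{\mathbf 1}$, and the functor is fully faithful on the factor which it cuts out. ∎

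**2.5.** A *formation* over $G$ is a class $\mathcal X$ of covers which contains $G$, is closed under quotients, and contains $K\diamond_GK'$ whenever it contains $K$ and $K'$. We also view $\mathcal X$ as a full subcategory of $\mathcal D_G$. Every cover $K$ has a largest quotient $\pi_K:K\to K^{\mathcal X}$ in $\mathcal X$. The *defect* of $\mathcal X$ is the supremum of the $h$-adic valuations of $\tilde\omega(K\to G)$, for $K\in\mathcal X$.

Let $Y_Q=\mathcal X(Q,-)$ be the Yoneda module, and let $\Delta_Q$ be its quotient by the morphisms which factor through smaller covers. Then $\Delta_Q(K)$ has basis $\{s^*\mid s\in\mathrm{Epi}_G(K,Q)\}$. A *label* is a pair $\lambda=(Q,V)$, up to isomorphism, where $V$ is a simple $\mathbb F\mathrm{Aut}_G(Q)$-module. The *standard module* $\Delta_\lambda=\Delta_Q\otimes_{\mathrm{Aut}_G(Q)}V$ is generated by its value $V$ at $Q$, so it has a simple top $L_\lambda$. This parametrizes the simple modules. Under Proposition 2.4, $S_{H,V}$ corresponds to $L_{(H,V)}$.

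Filtering the cospan basis by the order of the apex gives a finite filtration of $Y_Q$, stable under $\mathrm{End}(Q)$. Its factors are sums of modules $\Delta_X$, one for each quotient $X$ of $Q$. Hence the projective cover $P_\lambda$ has a finite filtration by standard modules, with $\Delta_\lambda$ on top and the other factors attached to proper quotients of $Q$.

**2.6.** Let $C$ be a cover of $G$. There is a forgetful functor $u:\mathcal D_C\to\mathcal D_G$, and a base change functor $v:K\mapsto\bigoplus_{R\in K\diamond_GC}R$. For $s:K\to Q$, the components of $v(s_*)$ and $v(s^*)$ come from the surjections of each $R$ onto its image in $Q\times C$. The partitions $K'\diamond_GK=\bigsqcup_RK'\diamond_CR$, for covers $K'$ of $C$, make $v$ left and right adjoint to $u$.

So the functors $\mathrm{Res}=-\circ u$ and $\mathrm{Ind}=-\circ v$ on modules are exact and biadjoint. The functor $\mathrm{Res}$ sends Yoneda modules to finite sums of Yoneda modules. Associativity of fibre products gives a Mackey formula: inducing from $C$ and then restricting to $C'$ is the sum, over $R\in C\diamond_GC'$, of restricting to $R$ and then inducing to $C'$.

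If $C$ lies in a formation $\mathcal X$, the same adjunctions hold between $\mathcal X$ and the formation $\mathcal X/C$ of those covers of $C$ which lie in $\mathcal X$.

Now let $\mathcal X\subseteq\mathcal Y$ be formations over $G$. We say that a $\mathcal Y$-module is *determined by* $\mathcal X$ if, for all $K\in\mathcal Y$, the map $\pi_K^*$ is surjective and the map $\pi_{K*}$ is injective on it. It is then determined by every formation between $\mathcal X$ and $\mathcal Y$.

**2.7. Lemma:**

1. *Restriction from $\mathcal Y$ to $\mathcal X$ preserves projective modules.*
2. *Each $\mathcal X$-module $M$ has a unique extension $\hat M$ to $\mathcal Y$ which is determined by $\mathcal X$. If $\omega(\pi_K)=0$, then $\hat M(K)=0$. Otherwise $\pi_K^*:M(K^{\mathcal X})\to\hat M(K)$ is bijective. If $M$ is simple, so is $\hat M$.*
3. *If $\omega(\pi_K)\ne0$ for all $K\in\mathcal Y$, then $M\mapsto\hat M$ is exact, sends $Y_X$ to $Y_X$, and preserves projective and injective modules.*

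**Proof:** Let $X\in\mathcal X$. By the cospan basis, $\pi_K$ induces bijections $\mathcal Y(X,K^{\mathcal X})\to\mathcal Y(X,K)$ and $\mathcal Y(K^{\mathcal X},X)\to\mathcal Y(K,X)$. This gives Assertion 1. It also shows that the left and right Kan extensions $j_!M$ and $j_*M$ both take the value $M(K^{\mathcal X})$ at $K$.

For any extension $F$ of $M$, the canonical maps $j_!M\to F\to j_*M$ are given at $K$ by $\pi_K^*$ and $\pi_{K*}$, and their composite is $\omega(\pi_K)$. So $F$ is determined by $\mathcal X$ exactly when it is the image of $j_!M\to j_*M$. This image is generated by $M$, and its non-zero submodules meet $M$. Assertion 2 follows. In the situation of Assertion 3, we have $j_!M=\hat M=j_*M$. ∎

For a set $\Lambda$ of types over $G$, let $\mathcal L(G,\Lambda)$ be the class of covers whose kernel is a product of minimal normal subgroups with types in $\Lambda$. These are the fibre products of minimal covers with such kernels. We write $\mathcal L(G)$ when all types are allowed.

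**2.8. Lemma:**

1. *A non-empty subclass of $\mathcal L(G)$ which is closed under quotients and fibre products is a formation. This applies to $\mathcal L(G,\Lambda)$, to $\{G[A^n]\mid n\ge0\}$, and to the class of pullbacks of $\mathcal L(R,\Lambda)$ along a surjection $G\to R$.*
2. *Each $K\in\mathcal L(G,\Lambda)$ is canonically a fibre product of covers $K_A\in\mathcal L(G,A)$, almost all equal to $G$. This identifies $\mathcal L(G,\Lambda)$ with the restricted tensor product of the linear categories $\mathcal L(G,A)$.*
3. *If a formation $\mathcal X\subseteq\mathcal L(G,\Lambda)$ contains $G[A]$ for all $A\in\Lambda$, then $\omega(K\to K^{\mathcal X})\neq0$ for all $K\in\mathcal L(G,\Lambda)$.*
4. *The defect of $\mathcal L(G,A)$ is 1 if $A$ is singular, and 0 otherwise.*

**Proof:** Let $J$ be the kernel of $K\in\mathcal L(G)$. A normal subgroup of $K$ contained in $J$ has a complement in $J$ which is normal in $K$, and it is the direct product of its components of the various types.

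So for every quotient $Q$ of $K$, there is a quotient $Q'$ with $K=Q\times_GQ'$. Then $K\times_QK'=Q'\times_GK'$, which gives Assertion 1. Also, morphisms of covers and the operation $\diamond$ are computed type by type. Then (1) shows that $\omega$ is multiplicative over the types, which gives Assertion 2.

A minimal surjection $K\to Q$ in $\mathcal L(G)$ is thus a pullback of a minimal cover of $G$. Either its kernel $A$ is abelian without complement, and then $\omega(K\to Q)=|A|$, or $K=Q\times_GG[A]$. In the second case, there is a surjection $K\to G[A]$ which does not factor through $Q$. This proves Assertion 3.

By (2), a minimal surjection $K\to Q$ in $\mathcal L(G,A)$ has $\omega=0$ only if it is of the second kind and $|\mathrm{Epi}_G(Q,G[A])|=\omega(G[A]\to G)$. The left hand side increases strictly from $Q$ to $K$, so a chain contains at most one such step. This number is unchanged when $Q$ is replaced by its largest quotient of the form $G[A^n]$. So such a step exists if and only if $A$ is singular. ∎

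We denote by $I_A$ the simple $\mathcal L(G,A)$-module with label $(G,\mathbb F)$. It is determined by the formation $\{G\}$.

## 3. Formations of defect one

A module over a formation is *small* if it vanishes on all null covers. A *mixed complex* is a family of vector spaces $(M_k)_{k\ge0}$ with maps $a$ of degree $1$ and $b$ of degree $-1$, such that $a^2=b^2=ab+ba=0$.

**3.1. Theorem:** *Let $\mathcal X$ be a formation over $G$.*

1. *If $\mathcal X$ has defect 0, all its modules are semisimple.*
2. *If $\mathcal X$ has defect 1, its category of modules is the product of a semisimple category and of copies of the category of mixed complexes. There is one copy for each small simple module, and this module corresponds to $\mathbb F$ placed in degree 0.*

**Proof: Step 1:** Using $\tilde\omega$ in 2.3, we get forms of $\mathcal X$ and of its standard modules over $\mathcal O$ and over $\mathbb K=\mathbb F((h))$. For $f\in\mathrm{End}(K)$, let $\tau(f)$ be $\tilde\omega(K\to G)$ times the coefficient of the diagonal in $f$, with respect to the basis $[R]$. The composition rule gives
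$$\tau\big([R']^{\mathrm{op}}[R]\big)=\delta_{R,R'}\,\tilde\omega(R\to G)\qquad\text{for }R,R'\in K\diamond_GK'.\tag{5}$$
In particular $\tau(fg)=\tau(gf)$ for all $f:K\to K'$ and $g:K'\to K$.

Over $\mathbb K$ these pairings are perfect, so each $P_\mu$ is the injective hull of $L_\mu$. If $P_\mu=\Delta_\mu$, this forces $P_\mu=L_\mu$, since $L_\mu$ occurs only once in $\Delta_\mu$. Otherwise $P_\mu$ contains some $\Delta_\lambda$ attached to a smaller cover. By induction $\Delta_\lambda=L_\lambda$, which contradicts the description of the socle. So the category is split semisimple over $\mathbb K$, and its simple modules are the standard modules.

**Step 2:** We return to $\mathbb F$. Fix a label $\mu$ and a cover $K$ with $L_\mu(K)\ne0$. Let $\varepsilon\in\mathrm{End}_{\mathcal O}(K)$ lift a primitive idempotent corresponding to $P_\mu$. Step 1 gives the reciprocity
$$d_\lambda:=(P_\mu:\Delta_\lambda)=[\Delta_\lambda:L_\mu],$$
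since both numbers are the rank of $\varepsilon$ on the $\mathcal O$-form of $\Delta_\lambda(K)$. Through these forms, the local algebra $\Omega=\varepsilon\,\mathrm{End}_{\mathcal O}(K)\,\varepsilon$ is a full lattice in $\Omega'=\prod_\lambda M_{d_\lambda}(\mathcal O)$.

Over $\mathbb K$ we have $\tau=\sum_\lambda c_\lambda\mathrm{tr}_\lambda$, with scalars $c_\lambda$ independent of $K$. For every $\mu$, the sum $\sum_\lambda d_\lambda c_\lambda=\tau(\varepsilon)$ lies in $\mathcal O$. By unitriangularity, all $c_\lambda$ lie in $\mathcal O$. So the form $(f,g)\mapsto\tau(fg)$ is integral on $\Omega'$.

The image of $\Omega$ in $\Omega'/h\Omega'$ is a local algebra, so its dimension is at most $1+\sum\binom{d_\lambda}2$. If $\delta$ is the valuation of the discriminant of $\Omega$, it follows that
$$\delta\ge2\,\mathrm{length}(\Omega'/\Omega)\ge\sum d_\lambda^2+\sum d_\lambda-2.$$
On the other hand, $\Omega$ is an orthogonal summand of $\mathrm{End}_{\mathcal O}(K)$. As the defect is at most 1, formula (5) shows that its elementary divisors are $1$ or $h$. So $\delta=\sum d_\lambda^2-r$, where $r$ is the rank of the form on $\Omega/h\Omega$. Therefore
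$$\sum_\lambda(P_\mu:\Delta_\lambda)\le2-r.\tag{6}$$

Suppose that $L_\mu$ is small. The radical of $\tau$ modulo $h$ is spanned by the $[R]$ with $R$ null, and these act by zero on $L_\mu$. So $\varepsilon$ is not in this radical, and $r\ge1$. Hence $P_\mu=\Delta_\mu$. In defect 0 this applies to all $\mu$, and Assertion 1 follows by reciprocity.

Suppose that $L_\mu$ is not small, and choose $K$ null. By (5), $h^{-1}\tau$ is a perfect pairing between $\mathcal X(K,K')$ and $\mathcal X(K',K)$, for every $K'$. Hence $P_\mu$ is the injective hull of $L_\mu$.

**Step 3:** Assume that the defect is 1. By (6), either $P_\mu=\Delta_\mu$, or there is an exact sequence $0\to\Delta_\lambda\to P_\mu\to\Delta_\mu\to0$. In the second case, call $\mu$ a successor of $\lambda$. Then $L_\mu$ is not small, so it is the socle of $\Delta_\lambda$. Thus each label has at most one predecessor and at most one successor. By reciprocity, the composition factors of $\Delta_\lambda$ are $L_\lambda$ and the simple module of its successor, if there is one.

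If $L_\mu$ is not small and $\mu$ has no predecessor, then $P_\mu=L_\mu$ as in Step 1, and $\mu$ forms a block on its own. If $L_\mu$ is small, then $\mu$ has no predecessor. It has a successor, because $\Delta_\mu$ is non-zero on some null cover.

A successor $\mu$ of $\lambda$ also has a successor. Otherwise $\Delta_\mu=L_\mu$ would embed in $\Delta_\lambda$. Let $K$ and $Q$ be the covers attached to $\mu$ and $\lambda$, so that $|Q|<|K|$. Map a free group of large rank $d$ onto $G$, and let $X\in\mathcal X$ be its image under the product of all the surjective lifts to $K$. Then
$$|\mathrm{Epi}_G(X,K)|=\omega_d(K\to G)\sim(|K|/|G|)^d,\qquad|\mathrm{Epi}_G(X,Q)|\le(|Q|/|G|)^d.$$
So $\dim\Delta_\mu(X)>\dim\Delta_\lambda(X)$ for large $d$, a contradiction.

The remaining blocks are therefore infinite chains $L_0,L_1,\dots$, with $L_0$ small. The composition factors of $P_0$ are $L_0,L_1$, and those of $P_k$, for $k\ge1$, are $L_k,L_{k-1},L_{k+1},L_k$. This gives the dimensions of all spaces $\mathrm{Hom}(P_k,P_l)$. Choose non-zero maps in both directions between $P_k$ and $P_{k+1}$. The composites $P_k\to P_{k\pm1}\to P_k$ are not invertible. For $k=0$ the composite is therefore zero. For $k\ge1$ both are non-zero, by the perfect pairing of Step 2. After rescaling, we obtain exactly the relations of a mixed complex on the spaces $\mathrm{Hom}(P_k,M)$. ∎

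We write $L_{\rho,k}$ for the module $L_k$ in the chain of the small simple module $\rho$.

**3.2. Corollary:** *In a chain, $\mathrm{Ext}^n(L_k,L_l)$ is one dimensional if $n-|k-l|$ is even and non-negative, and zero otherwise. The Yoneda product of two composable non-zero homogeneous classes is non-zero.*

**Proof:** Form the double complex with terms $P_{k+i-j}$, for $i,j\ge0$, where $P_l=0$ for $l<0$. For fixed $i$, it resolves $\Delta_{k+i}$. The complex $\cdots\to\Delta_{k+1}\to\Delta_k$ resolves $L_k$. So the total complex is a minimal projective resolution of $L_k$. The class indexed by $(i,j)$ lifts to the shift by $(i,j)$, and a composite of shifts is a shift. ∎

**3.3. Lemma:** *Let $\mathcal X$ have defect 1, and let $Q\in\mathcal X$. If $Q$ is null, then $\mathcal X/Q$ has defect 0. Otherwise it has defect 1, and the restriction of $L_{\rho,k}$ to $\mathcal X/Q$ is*
$$P\oplus\bigoplus_{\rho'}L_{\rho',k}^{\oplus[\mathrm{Res}\,\rho\,:\,\rho']},$$
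*where $P$ is projective, injective, and of finite length. The other simple modules restrict to modules with these three properties.*

**Proof:** The claims on defects follow from (1). By 2.6 and Theorem 3.1, restriction preserves projective modules, injective modules, and finite length. This gives the last assertion.

Projective mixed complexes are acyclic for $a$. Since $\Delta_k$ has a finite projective resolution, $\mathrm{Res}\,\Delta_k$ is acyclic for $a$ in every block. The module $\mathrm{Res}\,L_0$ is small, so it is concentrated in degree 0. The sequences $0\to L_{k+1}\to\Delta_k\to L_k\to0$ now show that the $a$-homology of $\mathrm{Res}\,L_k$ is $\mathrm{Res}\,L_0$, shifted to degree $k$. Dually, injective mixed complexes are acyclic for $b$, and the $b$-homology of $\mathrm{Res}\,L_k$ is concentrated in degree $k$.

A homogeneous element $x$ with $abx\ne0$ generates a module which is projective and injective. After splitting off such summands, we are left with a finite dimensional complex $M$ on which $ab=ba=0$. Suppose that its top degree $j$ exceeds $k$. Then $M_j=aM_{j-1}$, and $b$ is injective on $M_j$, so $M_j=0$. A symmetric argument applies to the bottom degree. So $M$ is concentrated in degree $k$. ∎

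**3.4. Proposition:** *Let $A$ be a singular type over $G$, and consider the formation $\mathcal L(G,A)$.*

1. *There is a non-null cover $U$ of which every non-null cover is a quotient. Evaluation at $U$ identifies the small simple modules with the irreducible representations $\rho$ of $W(G,A)=\mathrm{Aut}_G(U)$. For a quotient $K$ of $U$, we have $L_{\rho,0}(K)\cong\rho^{\mathrm{Aut}_K(U)}$.*
2. *For $g\in\mathrm{Aut}_G(K)$, let $\mu_g$ be the Möbius function of the poset of $g$-stable normal subgroups $N$ of $K$ contained in $\mathrm{Ker}(K\to G)$. The function*
$$g\mapsto\sum_N\mu_g(\mathbf 1,N)\,\mathrm{tr}\big(g,L_{\rho,0}(K/N)\big)$$
*is $(-1)^k\chi_V$ if $L_{\rho,k}$ has label $(K,V)$. It is zero if no label of the chain is attached to $K$.*
3. *Let $J_A$ be the submodule of $Y_G$ supported on the null covers. Then $I_A$ and $J_A$ are the first two terms of a chain. The non-zero groups $\mathrm{Ext}^n$ among these two modules have canonical generators, preserved by isomorphisms of pairs $(G,A)$.*

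**Proof:** The non-null covers have bounded order. This is clear if $A$ is not abelian, as all covers are then of the form $G[A^n]$. If $A$ is abelian, a cover with kernel $A^n$ is given by $n$ classes in $H^2(G,A)$. For $n\ge c$ it then maps onto $G[A^{n-c}]$, where $c$ is the dimension of $H^2(G,A)$ over $\mathrm{End}_G(A)$.

Let $U$ be a non-null cover of largest order. Then (1) gives $\omega(K\to G)=|\mathrm{Epi}_G(U,K)|$. So each non-null $K$ is a quotient of $U$, hence a retract of $U$ in $\mathcal D_G$. By the composition rule, the morphisms which factor through null covers are spanned by the $[R]$ with $R$ null. Modulo these, $\mathrm{End}(U)$ is $\mathbb F\mathrm{Aut}_G(U)$, and for $s:U\to K$ the element $s^*s_*$ is the sum of the elements of $\mathrm{Aut}_K(U)$. This proves Assertion 1.

Apply the sum in Assertion 2 to $\Delta_{(Q,V)}$ in place of $L_{\rho,0}$. By Möbius inversion over the kernels of the surjections $K\to Q$, it gives $\chi_V$ if $K=Q$, and $0$ if $K\not\cong Q$. Assertion 2 now follows from the resolution of $L_0$ by the $\Delta_k$.

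Each space $Y_G(K)$ has a canonical basis vector $1_K$, with $s^*1_Q=1_K$ and $s_*1_K=\omega(s)1_Q$. So $I_A=Y_G/J_A$ is small, with projective cover $Y_G$, and $J_A$ is the next term of its chain. Both modules are canonically self-dual: take for $\langle1_K,1_K\rangle$ the lowest non-zero coefficient of $\tilde\omega(K\to G)$. The class of $Y_G$ in $\mathrm{Ext}^1(I_A,J_A)$ and its dual in $\mathrm{Ext}^1(J_A,I_A)$ are thus canonical. By Corollary 3.2, their alternating products are the required generators. ∎

For example, suppose that $A$ is abelian and that $|H^1(G,A)|=|H^0(G,A)|$. Then Assertion 2 shows that the $k$-th label in the chain of $I_A$ consists of $G[A^k]$ and the Steinberg module of $GL_k(\mathrm{End}_G(A))$.

## 4. Simple biset functors and covers

Fix a group $H$. Let $S_H$ be the top of the $\mathcal D_{\mathbf 1}$-module $\Delta_H$, that is, its quotient by the largest submodule vanishing at $H$. Then $S_{H,V}=S_H\otimes_{\mathrm{Aut}(H)}V$.

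Set $\mathcal X=\mathcal L(\bar H,\Lambda_H)$. The cover $H\in\mathcal X$ has components $H_A$. Let $\sigma_A$ be the top of the $\mathcal L(\bar H,A)$-module $\Delta_{H_A}$. It is semisimple of finite length. Let $E_H$ be the extension of $\bigotimes_A\sigma_A$ to $\mathcal D_{\bar H}$ which is determined by $\mathcal X$. By Lemma 2.7, it is the top of the $\mathcal D_{\bar H}$-module $\Delta_H$.

Let $\alpha:G\twoheadrightarrow\bar H$, and set $Q=G^{\mathcal X}$, with components $Q_A$. Thus $\alpha$ is admissible if and only if $\omega(G\to Q)\ne0$. For $X\in\mathcal X/Q$, Goursat's lemma gives $G\diamond_QX=\{G\times_QX\}$. Applying this also to $(G\times_QX)^{\mathcal X}$ and comparing orders, we get $(G\times_QX)^{\mathcal X}=X$.

Consequently base change $X\mapsto G\times_QX$ is bijective on cospan bases. It identifies $\mathcal X/Q$ with the formation $\mathcal X_G$ of pullbacks to $G$ of members of $\mathcal X$. Type by type, it identifies $\mathcal L(\bar H,A)/Q_A$ with a subformation of $\mathcal L(G,A)$ which contains $G[A]$.

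**4.1. Notation:** *For $A\in\Lambda_H$, restrict $\sigma_A$ to $\mathcal L(\bar H,A)/Q_A$, and let $M_A$ be its extension to $\mathcal L(G,A)$ given by Lemma 2.7. Thus $M_A(K)$ is the value of $\sigma_A$ at the largest quotient of $K$ in $\mathcal L(\bar H,A)$. For any other type $A$ over $G$, set $M_A=I_A$. The modules $M'_A$ are defined in the same way from $H'$ and $\alpha'$.*

**4.2. Proposition:**

1. *The module $S_H$ is induced from the $\mathcal D_{\bar H}$-module $E_H$.*
2. *The restriction of $E_H$ to $\mathcal D_G$ is determined by $\mathcal X_G$. It is zero if $\alpha$ is not admissible. Otherwise its restriction to $\mathcal L(G,\Lambda)$ is $\bigotimes_{A\in\Lambda}M_A$, for any set of types $\Lambda\supseteq\Lambda_H$.*

**Proof:** Set $F=\mathrm{Ind}\,E_H$. Let $R\in K\diamond_{\mathbf 1}\bar H$ satisfy $E_H(R)\neq0$. Then there is a surjection $R\to H$ over $\bar H$. The kernel of $R\to K$ embeds in $\bar H$, so it embeds in $H$ as a normal subgroup meeting $\mathrm{Soc}(H)$ trivially. It is therefore trivial, and
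$$F(K)=\bigoplus_{\beta:K\twoheadrightarrow\bar H}E_H(K,\beta).$$
The summand indexed by $\beta$ is spanned by the images of the canonical generator of $E_H(H)$ under the maps $s^*$, where $s:K\twoheadrightarrow H$ lifts $\beta$. So $F$ is a quotient of $\Delta_H$, with the same value at $H$.

If $x\in F(K)$ has a component $x_\beta\ne0$, then $s_*x_\beta\neq0$ for some such $s$. This is the component of $s_*x$ indexed by the projection $H\to\bar H$. So no non-zero submodule of $F$ vanishes at $H$, and Assertion 1 follows.

For a cover $K$ of $G$, the map $K\to K^{\mathcal X}$ factors through $G\times_QK^{\mathcal X}\in\mathcal X_G$. So the restriction of $E_H$ is determined by $\mathcal X_G$. For $X\in\mathcal X/Q$, the projection $\pi:G\times_QX\to X$ satisfies $\omega(\pi)=\omega(G\to Q)$, by (1). If this number is zero, the restriction vanishes, by Lemma 2.7. Otherwise $\pi^*:E_H(X)\to E_H(G\times_QX)$ is bijective, and it is natural in $X$ by (3). Then $E_H$ and $\bigotimes M_A$ agree on $\mathcal X_G$, and both are determined by $\mathcal X_G$. ∎

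## 5. Proof of the theorem

Assertion 2 follows from Theorem 3.1, Corollary 3.2, Lemma 3.3 and Proposition 3.4. Indeed, by Lemmas 2.7 and 2.8, the extension used in Notation 4.1 preserves simple, projective and injective modules. In particular, the groups $\mathrm{Ext}^i(M_A,M'_A)$ are finite dimensional. It remains to prove the formula of Assertion 1.

**Step 1:** By Proposition 2.4, the left hand side is the space of fixed points of $\mathrm{Aut}(H)\times\mathrm{Aut}(H')$ on $\mathrm{Hom}_{\mathbb F}(V,V')\otimes\mathrm{Ext}^n_{\mathcal D_{\mathbf 1}}(S_H,S_{H'})$. By Proposition 4.2, adjunction and the Mackey formula,
$$\mathrm{Ext}^n_{\mathcal D_{\mathbf 1}}(S_H,S_{H'})\cong\bigoplus_{R\in\bar H\diamond_{\mathbf 1}\bar H'}\mathrm{Ext}^n_{\mathcal D_R}(E_H,E_{H'}).\tag{7}$$
Fix $R$, and let $\Lambda$ be the set of pullbacks to $R$ of members of $\Lambda_H$ and $\Lambda_{H'}$. Over $\mathcal D_R$, choose projective resolutions $P$ of $E_H$, and $P'$ of the right module $E_{H'}^*$. Set $T=P'\otimes_{\mathcal D_R}P$. The values of $E_{H'}$ are finite dimensional, so the term indexed by $R$ in (7) is the dual of $H_n(T)$.

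**Step 2:** We first record a fact about a projective right module $P'$ and a projective left module $P$ over any formation. For a class $\mathcal U$ closed under quotients, let $T[\mathcal U]$ be the span in their tensor product of the images of $P'(K)\otimes P(K)$, for $K\in\mathcal U$. Let $\bar P(K)$ be the quotient of $P(K)$ by the images of the values of $P$ at the proper quotients of $K$. Define $\bar P'(K)$ likewise.

Suppose that $\mathcal U\subseteq\mathcal V$ are closed under quotients, and that all proper quotients of members of $\mathcal V$ lie in $\mathcal U$. Then the natural map
$$\bigoplus_{K\in(\mathcal V\setminus\mathcal U)/\cong}\big(\bar P'(K)\otimes\bar P(K)\big)_{\mathrm{Aut}(K)}\longrightarrow T[\mathcal V]/T[\mathcal U]\tag{8}$$
is bijective, where automorphisms are taken over the base group.

It suffices to check this for Yoneda modules. Their tensor product is a space of morphisms, and $T[\mathcal U]$ is spanned by the cospans with apex in $\mathcal U$. Both sides of (8) then have as a basis the cospans with apex in $\mathcal V\setminus\mathcal U$.

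**Step 3:** For a cover $K$ of $R$, let $\mathrm{soc}(K)$ be the product of the minimal normal subgroups of $K$ contained in $\mathrm{Ker}(K\to R)$. Set $\gamma(K)=|K:\mathrm{soc}(K)|$. A morphism of covers maps $\mathrm{soc}$ into $\mathrm{soc}$, so the class of covers with $\gamma\le c$ is closed under quotients. It defines a subcomplex $T_{\le c}$ of $T$, and $T$ is the union of these subcomplexes.

Let $G$ be a cover of $R$. Every $K\in\mathcal L(G)$ has $\gamma(K)\le|G|$, with equality if and only if $\mathrm{Ker}(K\to G)=\mathrm{soc}(K)$. In that case we call $K$ *essential*. By 2.6 and Lemma 2.7, the complexes $P$ and $P'$ restrict to projective resolutions over $\mathcal L(G)$. Set $T_G=P'\otimes_{\mathcal L(G)}P$, and let $T_G^\flat$ be the subcomplex defined by the inessential covers. We claim that the natural map
$$\bigoplus_{|G|=c}\big(T_G/T_G^\flat\big)_{\mathrm{Aut}_R(G)}\longrightarrow T_{\le c}/T_{\le c-1}\tag{9}$$
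is an isomorphism. Here $G$ runs through the covers of $R$ of order $c$, up to isomorphism.

Filter both sides by the order of $K$, and apply (8). If $K$ is essential over $G$, its maximal proper quotients over $R$ and over $G$ are the same. So $\bar P(K)$ and $\bar P'(K)$ have the same meaning on both sides. The covers $K$ of $R$ with $K/\mathrm{soc}(K)\cong G$ correspond to the $\mathrm{Aut}_R(G)$-orbits on isomorphism classes of essential covers of $G$. The stabilizer of the class of $K$ is $\mathrm{Aut}_R(K)/\mathrm{Aut}_G(K)$. So (9) is bijective on each graded piece, which proves the claim.

**Step 4:** We now compute the homology of $T_G/T_G^\flat$. By Proposition 4.2, it is zero unless both maps $G\to\bar H$ and $G\to\bar H'$ are admissible. Assume that they are. Then $E_H$ restricts on $\mathcal L(G)$ to
$$\Big(\bigotimes_{A\in\Lambda}M_A\Big)\otimes\bigotimes_{A\notin\Lambda}I_A.$$

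Let $\mathcal Y$ be the formation of pullbacks to $G$ of members of $\mathcal L(R,\Lambda)$. The first factor is determined by $\mathcal Y$. By Assertion 3 of Lemmas 2.7 and 2.8, it has a resolution by sums of modules $Y_X$, with $X\in\mathcal Y$. For the same reason, each $I_A$ has a resolution by sums of modules $Y_{G[A^n]}$, with $Y_G$ in degree 0. Take the tensor product of these resolutions, with almost all factors in degree 0. This is a projective resolution over $\mathcal L(G)$. Do the same for $E_{H'}^*$.

Changing the projective resolutions changes the pair $(T_G,T_G^\flat)$ by a homotopy equivalence. So we may assume that
$$T_G=T^\Lambda\otimes\bigotimes_{A\notin\Lambda}T^A.$$
This complex has a basis of cospans whose apexes $K$ are fibre products of some $X\in\mathcal Y$ and of covers $G[A^{n_A}]$. Here $n_A\ge1$, and $A$ runs through a finite set $\Sigma$ disjoint from $\Lambda$.

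Let $C$ be the kernel of $G\to R\times\prod_{A\in\Sigma}\mathrm{Out}(A)$, and call $\Sigma$ *faithful* if $C=\mathbf 1$. We claim that $K$ is essential if and only if $\Sigma$ is faithful. Set $J=\mathrm{Ker}(K\to G)$. The cover $K$ is pulled back from $G/C$, so $C$ lifts to a normal subgroup of $K$ meeting $J$ trivially. Thus $K$ is inessential if $C\ne\mathbf 1$. Conversely, a minimal normal subgroup of $K$ which lies in $\mathrm{soc}(K)$ but not in $J$ centralizes $J$, and so embeds in $C$.

Let $U^A\subseteq T^A$ be spanned by the cospans with apex $G$. By (8), it is the tensor product of the values at $G$ of the two resolutions. So its homology is $\mathbb F$ in degree 0, and this maps isomorphically to $H_0(T^A)$. We can therefore write $T^A=U^A\oplus T^A_+$ as complexes. Then
$$T_G=\bigoplus_\Sigma\Big(T^\Lambda\otimes\bigotimes_{A\in\Sigma}T^A_+\otimes\bigotimes_{A\notin\Lambda\cup\Sigma}U^A\Big).$$
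Subsets of unfaithful sets are unfaithful. Hence $T_G^\flat$ is exactly the sum of the terms for which $\Sigma$ is unfaithful.

The homology of $T^A$ is dual to $\mathrm{Ext}^*(I_A,I_A)$. If $A$ is not singular, $T^A_+$ is acyclic. If $A$ is singular, its homology has one canonical generator in each positive even degree, by Proposition 3.4. The Künneth formula thus gives a canonical decomposition
$$H_n(T_G)=\bigoplus_\nu H_{n-2|\nu|}(T^\Lambda),$$
over the finite multisets $\nu$ of singular types outside $\Lambda$. Let $Z_G$ be the sum of the terms for which the support of $\nu$ is faithful. It is stable under $\mathrm{Aut}_R(G)$, and we have shown that it maps isomorphically onto $H_*(T_G/T_G^\flat)$. We set $Z_G=0$ in the inadmissible case.

**Step 5:** Coinvariants of finite groups are exact over $\mathbb F$. So by (9) and Step 4, the composite
$$\bigoplus_{|G|=c}(Z_G)_{\mathrm{Aut}_R(G)}\longrightarrow H_*(T_{\le c})\longrightarrow H_*(T_{\le c}/T_{\le c-1})$$
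is an isomorphism. All connecting maps of the filtration therefore vanish. By induction on $c$, and passage to the union,
$$H_*(T)\cong\bigoplus_G(Z_G)_{\mathrm{Aut}_R(G)}.$$
By the Künneth formula, the dual of $H_*(T^\Lambda)$ is $\bigotimes_{A\in\Lambda}\mathrm{Ext}^*(M_A,M'_A)$. Dualizing, we get
$$\mathrm{Ext}^n_{\mathcal D_R}(E_H,E_{H'})\cong\prod_{(G,\nu)}\Big(\Big[\bigotimes_{A\in\Lambda}\mathrm{Ext}^*(M_A,M'_A)\Big]^{n-2|\nu|}\Big)^{\mathrm{Aut}_R(G,\nu)}.$$
As $R$ varies in (7), the pairs $(G,\nu)$ which occur are exactly the links. All the isomorphisms used are natural under automorphisms of $H$ and $H'$. Taking fixed points as in Step 1 completes the proof. ∎

**5.1. Remark:** The local factors in positive degrees come from ordinary character theory. Proposition 3.4 tells which summands of $\sigma_A$ have the form $L_{\rho,k}$. Suppose that $Q_A$ is not null. By Lemma 3.3, such a summand contributes to $M_A$ one module $L_{\rho',k}$ for each constituent of the restriction of $\rho$ from $\mathrm{Aut}_{\bar H}(U)$ to $\mathrm{Aut}_{Q_A}(U)$. All other summands of $M_A$ contribute in degree 0 only.

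## 6. The Burnside functor and the blocks of $\mathcal F$

A group $H$ is a *$B$-group* if $m_{H,N}=0$ for all normal subgroups $N\ne\mathbf 1$. The composition factors of the Burnside functor are the $S_{H,\mathbb F}$, where $H$ is a $B$-group ([4], Section 5.5).

Define an *extended link* in the same way as a link, except that $\nu$ may also contain singular types from $\Lambda_\xi$. Let $\Sigma_\xi$ be the set of singular types over $G$ which come from exactly one of $\Lambda_H$ and $\Lambda_{H'}$. The *degree* of $\xi$ is $2|\nu|+|\Sigma_\xi|$. We call $\xi$ *orientable* if its automorphisms act on $\Sigma_\xi$ by even permutations.

**6.1. Theorem:** *Let $H$ and $H'$ be $B$-groups. Then $\mathrm{Ext}^n_{\mathcal F}(S_{H,\mathbb F},S_{H',\mathbb F})$ is a product of copies of $\mathbb F$, indexed by the isomorphism classes of orientable extended links of degree $n$ between $H$ and $H'$.*

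**Proof:** Let $A\in\Lambda_H$. As $H$ is a $B$-group, every minimal surjection out of the cover $H_A$ has $\omega=0$. Since the defect is 1, the cover $H_A$ is null and its proper quotients are not. So $J_A$ has label $(H_A,\mathbb F)$. Taking fixed points of the normal subgroup $\mathrm{Aut}_{\bar H}(H)\times\mathrm{Aut}_{\bar H'}(H')$ of $\mathrm{Aut}(\xi)$ therefore replaces $\sigma_A$ by $J_A$, and likewise for $H'$.

If $Q_A$ is null, then $A$ is not singular over $G$, and $M_A$ becomes $Y_G=I_A$. Otherwise $A$ is singular over $G$, and $M_A$ becomes $J_A$. So the local factor at a non-singular type is $\mathbb F$, in degree 0. At a singular type it has one canonical generator in each degree $2j+1$ if $A\in\Sigma_\xi$, and in each degree $2j$ otherwise, for $j\ge0$. We record the choice of $j$ by adding $j$ copies of $A$ to $\nu$.

The tensor products of these generators are thus indexed by extended links. They are permuted by automorphisms, up to the sign of the permutation of the factors of odd degree. An orbit contributes one fixed vector if it is orientable, and none otherwise. ∎

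**6.2. Corollary:**

1. *The groups $\mathrm{Ext}^{2n+1}(S_{\mathbf 1,\mathbb F},S_{\mathbf 1,\mathbb F})$ vanish. The group $\mathrm{Ext}^{2n}(S_{\mathbf 1,\mathbb F},S_{\mathbf 1,\mathbb F})$ is a product of copies of $\mathbb F$, indexed by the isomorphism classes of cyclic groups equipped with a jointly faithful multiset of $n$ types.*
2. *For every prime $p$ and every $n\ge0$, we have $\mathrm{Ext}^{n+1}(S_{\mathbf 1,\mathbb F},S_{(C_p)^2,\mathbb F})\cong\mathrm{Ext}^n(S_{\mathbf 1,\mathbb F},S_{\mathbf 1,\mathbb F})$.*
3. *If $H/\mathrm{Soc}(H)$ is not cyclic, then $\mathrm{Ext}^*(S_{\mathbf 1,\mathbb F},S_{H,V})=0$.*
4. *For any simple biset functor $S$ and any $n\ge1$, the space $\mathrm{Ext}^{2n}(S,S)$ is infinite dimensional. In particular, $S$ has infinite projective and injective dimension.*

**Proof:** The number $\omega(G\to\mathbf 1)$ counts the elements which generate $G$. So in a link starting from the trivial group, $G$ is cyclic. This gives Assertion 3. Every type over a cyclic group is singular, because $G[A^2]$ is not cyclic. Assertions 1 and 2 now follow from Theorem 6.1, with $\Sigma_\xi=\emptyset$ and $\Sigma_\xi=\{C_p\}$ respectively.

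For Assertion 4, let $S=S_{H,V}$, and take $G=\bar H$ and $\alpha=\alpha'=\mathrm{Id}$. Let $\nu$ consist of $n$ copies of the trivial module $C_p$, where $p$ does not divide $|H|$. The identity maps give a non-zero element of the corresponding factor, and there are infinitely many such $p$. ∎

The case $n=0$ of Assertion 2 is the computation stated in Section 5 of [6].

The category of biset functors defined on $p$-groups splits into infinitely many factors [5]. On all finite groups, the opposite holds.

**6.3. Proposition:** *The category $\mathcal F$ is not a product of two non-zero abelian categories.*

**Proof:** Standard modules are indecomposable, and every non-zero functor has a simple subquotient. So it suffices to find, for each simple functor $S_{H,V}$, a common composition factor of $\Delta_{(H,V)}$ and $\Delta_{(\mathbf 1,\mathbb F)}$.

Choose a prime $q>|H|$, let $N$ be the regular $\mathbb F_qH$-module, and set $C=N\rtimes H$. For the non-trivial irreducible characters $\chi$ of $C$, choose distinct primes $p_\chi\equiv1\bmod|C|$, and let $A_\chi$ be a reduction of $\chi$ modulo $p_\chi$. Set $K=(\prod A_\chi)\rtimes C$. Its minimal normal subgroups are the $A_\chi$. By the Schur–Zassenhaus theorem, each of them has $|A_\chi|$ complements, so $\omega(K\to K/A_\chi)=0$.

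An automorphism of $K$ stabilizes each $A_\chi$. So it induces an automorphism $\varphi$ of $C$ which fixes all characters, hence all conjugacy classes. Then $N$ is the union of the subspaces $\mathrm{Ker}(\varphi-x)$, for $x\in H$. As $q>|H|$, one of them is $N$. Since $N$ is faithful, $\varphi$ induces an inner automorphism of $H$.

Let $s:K\to H$ be the projection, and let $0\ne v\in V$. Then $s^*v\in\Delta_{(H,V)}(K)$ is non-zero and fixed by $\mathrm{Aut}(K)$. By (3), it is killed by $t_*$ for every non-injective surjection $t$. It therefore defines a non-zero map $\Delta_{(K,\mathbb F)}\to\Delta_{(H,V)}$. The same argument applies to $K\to\mathbf 1$. So $S_{K,\mathbb F}$ is the required composition factor. ∎

**6.4. Remark:** Theorem 6.1 holds over every field of characteristic 0. The functors $S_{H,\mathbb F}$ are defined over $\mathbb Q$, their Ext groups are dual to Tor groups as in Step 1 of Section 5, and Tor commutes with extension of scalars.
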